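\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bI}{\mathbb{I}}

\title{A short proof of the strong approximation for Vardi's estimator under multiplicative censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Vardi's multiplicative censoring model, one observes $m$ lifetimes from a distribution $G$ and $n$ further lifetimes, each multiplied by an independent uniform variable. Asgharian, Carone and Fakoor [\textit{Ann. Statist.} \textbf{40} (2012) 159--187] obtained a strong Gaussian approximation for $\sqrt{k}(\hat G-G)$, where $k=m+n$ and $\hat G$ is a truncated solution of the nonparametric score equation. We give a short proof of their theorem, in which the only substantial outside result is the Koml\'os--Major--Tusn\'ady construction. We substitute the Gaussian process into the linear equation satisfied by the estimator and bound the residual by coupling two probability measures. The argument also gives more. The error is $\cO(k^{-1/4}(\log k)^{5/4})$ almost surely on the whole half-line, every solution of the score equation is covered, and the support and tail assumptions reduce to a mild moment condition. Strong consistency and strong approximation of kernel density estimators follow.
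\end{abstract}

\section{Introduction}

In the multiplicative censoring model of Vardi \cite{V}, a lifetime distribution $G$ on $(0,\infty)$ is estimated from two independent samples. The first, $X_1,\ldots,X_m$, comes from $G$ itself. The second, $Y_1,\ldots,Y_n$, consists of copies of $Y=\xi Z$, where $Z$ has distribution $G$ and $\xi$ is an independent standard uniform variable. The distribution $F$ of $Y$ has density
\[
f(y)=\int_{[y,\infty)}z^{-1}\,dG(z),\qquad y>0,
\]
so the likelihood of the $k=m+n$ observations is $\prod_i G(\{X_i\})\prod_j f(Y_j)$. The same likelihood arises for renewal processes, in exponential deconvolution and in prevalent cohort studies.

Vardi \cite{V} derived the nonparametric maximum likelihood estimator of $G$. Vardi and Zhang \cite{VZ} established its uniform consistency, weak convergence and efficiency, and Asgharian and Wolfson \cite{AW} carried their method over to length-biased data with right-censoring. General problems with one direct and one indirect sample were studied by Bickel and Ritov \cite{BR} and van der Vaart \cite{vdV}. Density estimators not based on the likelihood appear in \cite{AH} and \cite{BCJ}.

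The main theorem of Asgharian, Carone and Fakoor \cite[Theorem 1]{ACF} is an almost sure approximation of $U_{m,n}=\sqrt k(\hat G-G)$ by Gaussian processes $U^0_{m,n}$, for solutions $\hat G$ of the score equation that put no mass near the origin. Their theory of kernel density estimation rests on it. The proof, which is the only one we know, uses six lemmas proved in a supplement, together with the bound of \cite{VZ} on an inverse operator. It truncates at both ends of the support, compares the inverses of two truncated operators in norm, and controls a random integral through Bernstein polynomials. The resulting rate depends on both tails of $G$.

We prove this theorem by a more direct route. The process $U_{m,n}$ solves an exact linear equation whose operator depends on $\hat G$. We substitute $U^0_{m,n}$ into that equation and estimate the residual. The main term of the residual is the difference of two averages of a single Gaussian process. When time is measured by $F$, this process has increments no larger than those of a multiple of Brownian motion. On the same scale, the two averaging measures can be coupled at mean distance $k^{-1/2}$, up to logarithms. Taking a square root gives the rate $k^{-1/4}$. The change of scale cancels the factor $1/f$, which blows up at the end of the support, so nothing has to be truncated. The outcome is
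\[
\sup_{t\ge0}|U_{m,n}(t)-U^0_{m,n}(t)|=\cO\bigl(k^{-1/4}(\log k)^{5/4}\bigr)\qquad\text{a.s.},
\]
for the same processes $U^0_{m,n}$ as in \cite{ACF} and under weaker assumptions.

Several ingredients are not new. The linear equation (\ref{linear}) is due to Vardi and Zhang, and so is the uniform bound on the inverse of its operator \cite[Lemma 3]{VZ}. We reprove a version of that bound in Lemma \ref{L1} to keep the argument self-contained. The definition of $U^0_{m,n}$ and the use of the Koml\'os--Major--Tusn\'ady (KMT) construction \cite{KMT} come from \cite{ACF}. The operator $\cJ$ in the proof of Lemma \ref{L3} is the usual information operator of such models; see \cite{BR,vdV}. The quantile coupling in Lemma \ref{L2} is classical \cite{Va}, and Lemma \ref{L4} is L\'evy's dyadic argument. Our contribution is the decomposition (\ref{residual}) and the estimation of its main term on the scale of $F$.

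Section \ref{prelim} sets up the notation and derives the linear equation. Section \ref{approx} states four lemmas and the strong approximation, and recovers the theorem of \cite{ACF}. Section \ref{kernel} treats kernel density estimators, and Section \ref{closing} contains some final comments. Proofs are collected in the Appendix.

\section{Preliminaries}\label{prelim}

Let $G_m$ and $F_n$ be the empirical distribution functions of the two samples, with $m,n\ge1$. Put $\hat p=m/k$, $\hat q=n/k$ and
\[
W_{X,m}=\sqrt m(G_m-G),\qquad W_{Y,n}=\sqrt n(F_n-F).
\]
We write $\|\cdot\|$ for the supremum norm, $e_t=\bI_{(0,t]}$ and $\tau=\sup\{t:G(t)<1\}\le\infty$. The space of cadlag functions on $[0,\infty)$ that vanish at $0$ and at $\infty$ is denoted by $D_0$.

For any distribution $H$ on $(0,\infty)$, let $f_H(y)=\int_{[y,\infty)}z^{-1}\,dH(z)$, and let $F_H$ be the distribution function with density $f_H$. A distribution $\hat G$ on $(0,\infty)$ \emph{solves the score equation} if $\hat f=f_{\hat G}$ is positive at each $Y_j$ and
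\begin{equation}\label{score}
d\hat G(t)=\hat p\,dG_m(t)+\hat q\biggl[\int_{(0,t]}\frac{dF_n(y)}{\hat f(y)}\biggr]t^{-1}\,d\hat G(t).
\end{equation}
The maximum likelihood estimator is one solution \cite{V}. Below, $\hat G$ is any solution and $U_{m,n}=\sqrt k(\hat G-G)$.

We use two averaging operators. The first is
\[
\cT u(y)=\E\,u(y/\xi)=y\int_y^\infty u(z)z^{-2}\,dz ,
\]
so that $\cT H=F_H$. If $u\in D_0$, then $v=\cT u$ is continuous and vanishes at $0$ and $\infty$. It is also locally absolutely continuous on $(0,\infty)$, with
\begin{equation}\label{ode}
y\,v'(y)=v(y)-u(y)\qquad\text{a.e.}
\end{equation}

To define the second, set
\[
\kappa^H_t(y)=e_t(y)\biggl[1-\frac{f_H(t+)}{f_H(y)}\biggr],\qquad t\ge0,\ y>0,
\]
with $0/0=0$. This is a version of $\pr(Z\le t\mid Y=y)$ when $Z$ has distribution $H$. In $y$, it is nonincreasing and left-continuous, with values in $[0,1]$. There is therefore a unique probability measure $\mu^H_t$ on $[0,t]$ with $\mu^H_t[y,\infty)=\kappa^H_t(y)$ for all $y>0$. Define
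\[
\cS_Hv(t)=\int v\,d\mu^H_t .
\]
Both $\cT$ and $\cS_H$ are contractions in the supremum norm. For $s<t$, the formula $\mu^H_t[0,y)=f_H(t+)/f_H(y)$, $0<y\le t$, shows that the restriction of $\mu^H_t$ to $[0,s]$ is a multiple of $\mu^H_s$. Hence
\begin{equation}\label{average}
\cS_Hv(t)\ \text{is a convex combination of }\cS_Hv(s)\text{ and an average of $v$ over }(s,t].
\end{equation}

We omit the index $H$ when $H=G$, and write $\hat\cS$ for $\cS_{\hat G}$. If $G$ is continuous, then $t\mapsto\kappa_t(y)$ is continuous except possibly at $t=y$. In that case $t\mapsto\mu_t$ is weakly continuous, and $\cS$ maps continuous functions to continuous functions.

By Fubini's theorem, $\cS_HQ(t)=\int\kappa^H_t\,dQ$ for every distribution function $Q$ on $(0,\infty)$. In particular,
\[
\cS_H\cT H(t)=\int_0^t[f_H(y)-f_H(t+)]\,dy=H(t).
\]
Integrating (\ref{score}) over $(0,t]$ gives $\hat G=\hat pG_m+\hat q\hat\cS F_n$. With $\cF_{m,n}=\hat p\,\mathcal I+\hat q\,\hat\cS\cT$, where $\mathcal I$ is the identity, we thus have
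\[
\cF_{m,n}\hat G=\hat G=\hat pG_m+\hat q\hat\cS F_n
\qquad\text{and}\qquad
\cF_{m,n}G=\hat pG+\hat q\hat\cS F .
\]
Subtraction yields the equation of Vardi and Zhang,
\begin{equation}\label{linear}
\cF_{m,n}U_{m,n}=\sqrt{\hat p}\,W_{X,m}+\sqrt{\hat q}\,\hat\cS W_{Y,n}.
\end{equation}

\section{Approximation of the process $U_{m,n}$}\label{approx}

\subsection{Strong approximation}

Limits are taken as $k\to\infty$ along any family of pairs $(m,n)$. Constants in almost sure $\cO$-terms may be random. We make two assumptions.

\medskip
(A1) $\sqrt k(\hat p-p)=\cO(\sqrt{\log\log k})$ for some $p\in(0,1]$. We put $q=1-p$.

(M) $G$ is continuous, and $\int(z^c+z^{-c})\,dG(z)<\infty$ for some $c\in(0,1)$.
\medskip

The KMT theorem \cite{KMT} provides, on one probability space, independent uniform variables with empirical processes $\alpha_n$ and Brownian bridges $B_n$ such that $\|\alpha_n-B_n\|=\cO(n^{-1/2}\log n)$ almost surely. As in \cite{ACF}, we take the product of two such spaces and apply quantile transformations. This gives versions of the two samples and two independent sequences of Brownian bridges with
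\begin{equation}\label{kmt}
\sup_{m\ge1}\frac{\sqrt m\,\|W_{X,m}-B_{X,m}\circ G\|}{\log 2m}
+\sup_{n\ge1}\frac{\sqrt n\,\|W_{Y,n}-B_{Y,n}\circ F\|}{\log 2n}<\infty\qquad\text{a.s.}
\end{equation}
We work on this space throughout. With $\cF=p\,\mathcal I+q\,\cS\cT$, the Gaussian counterpart of (\ref{linear}) is
\begin{equation}\label{gauss}
\cF U^0_{m,n}=W^0_{m,n},\qquad W^0_{m,n}=\sqrt p\,B_{X,m}\circ G+\sqrt q\,\cS(B_{Y,n}\circ F).
\end{equation}

The first two lemmas are deterministic. One says that an approximate solution of the linear equation is close to the true solution.

\begin{lemma}\label{L1}
For every distribution $H$ on $(0,\infty)$, every $a\in(0,1]$ and every $u\in D_0$,
\[
\|u\|\le\frac2a\,\|au+(1-a)\cS_H\cT u\|.
\]
\end{lemma}

The other measures the effect of replacing $G$ by $H$ in the operator $\cS$.

\begin{lemma}\label{L2}
Suppose that \textup{(M)} holds and that $k\ge2$. Let $\zeta$ be a continuous function on $[0,1]$ with $|\zeta(a)-\zeta(b)|\le M(|a-b|+k^{-1})^{1/2}$ for all $a,b$. Then, for every distribution $H$ on $(0,\infty)$,
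\[
\|(\cS_H-\cS)(\zeta\circ F)\|\le CM\bigl(\|H-G\|\log k+k^{-1}\bigr)^{1/2},
\]
where $C$ depends only on $G$.
\end{lemma}

We next solve (\ref{gauss}) and identify the process to which Lemma \ref{L2} will be applied.

\begin{lemma}\label{L3}
Suppose that $G$ is continuous and that $p\in(0,1]$. Almost surely, \textup{(\ref{gauss})} has a unique solution $U^0_{m,n}$ in $D_0$. Moreover,
\[
U^0_{m,n}=\zeta_1\circ G\qquad\text{and}\qquad
V_{m,n}:=\sqrt q\,B_{Y,n}\circ F-q\,\cT U^0_{m,n}=\zeta_2\circ F,
\]
where $\zeta_1$ and $\zeta_2$ are continuous centered Gaussian processes on $[0,1]$, depending on $(m,n)$, that vanish at $0$ and $1$ and satisfy $\E[\zeta_i(a)-\zeta_i(b)]^2\le4|a-b|/p$.
\end{lemma}

The passage from variances to sample paths is standard.

\begin{lemma}\label{L4}
Let $\zeta$ be a continuous centered Gaussian process on $[0,1]$ such that $\E[\zeta(a)-\zeta(b)]^2\le\sigma^2|a-b|$. There is an absolute constant $C$ such that, for each $k\ge2$, with probability at least $1-3k^{-3}$,
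\begin{equation}\label{modulus}
|\zeta(a)-\zeta(b)|\le C\sigma\sqrt{\log k}\,(|a-b|+k^{-1})^{1/2}\qquad\text{for all }a,b\in[0,1].
\end{equation}
\end{lemma}

These lemmas lead to the main result.

\begin{theorem}\label{T1}
Suppose that \textup{(A1)} and \textup{(M)} hold. Then, uniformly over all solutions $\hat G$ of \textup{(\ref{score})},
\[
\|U_{m,n}-U^0_{m,n}\|=\cO\bigl(k^{-1/4}(\log k)^{5/4}\bigr)\qquad\text{a.s.}
\]
\end{theorem}

\subsection{The theorem of Asgharian, Carone and Fakoor}

Besides (A1), the following conditions are imposed in \cite{ACF}.

\medskip
(A2) $G$ is continuous and $\tau<\infty$.

(A3) $\lim_{x\downarrow0}G(x)/x^{\alpha_0}<\infty$ for some $\alpha_0>2$.

(A4) $\lim_{x\downarrow0}[1-G(\tau-x)]/x^\beta\in(0,\infty)$ for some $\beta>0$.
\medskip

There, $f(t)\int_{(0,t]}v\,d(1/f)$ stands in place of $\cS v(t)$. For $t<\tau$, the measure $\mu_t$ equals $f(t)\,d(1/f)$ on $(0,t]$, and for $t\ge\tau$ it is the point mass at $t$. The two expressions therefore agree whenever $v$ vanishes at $0$ and on $[\tau,\infty)$. This is true of $B_{Y,n}\circ F$ and, by Lemma \ref{L3}, of $\cT U^0_{m,n}$. Thus our $U^0_{m,n}$ is exactly the process $\cF^{-1}(W^0_{m,n})$ of \cite{ACF}, on the same probability space.

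\begin{corollary}[Theorem 1 of \cite{ACF}]\label{C1}
Suppose that \textup{(A1)--(A4)} hold, and let $\alpha\in(1,\alpha_0/2)$. Put $r(\alpha)=\min\{\frac14,\frac{\alpha-1}{2\alpha}\}$ and $\varepsilon_{m,n}=k^{-r(\alpha)/(\beta+1)}$. If $\hat G$ is a solution of \textup{(\ref{score})} with no mass below $k^{-1/(2\alpha)}$, then
\[
\sup_{0\le t\le\tau-\varepsilon_{m,n}}|U_{m,n}(t)-U^0_{m,n}(t)|
=\cO\bigl(\varepsilon_{m,n}(\log k)^{3/2}\sqrt{\log\log k}\bigr)\qquad\text{a.s.}
\]
\end{corollary}

Indeed, (A2) and (A3) imply (M), and $r(\alpha)/(\beta+1)<1/4$. The bound of Theorem \ref{T1} is thus smaller than this one by a power of $k$.

\section{Behavior of kernel density estimators}\label{kernel}

Suppose that $G$ has a density $g$, and extend all functions of time by zero to the negative half-line. Let $K$ be a continuous kernel of bounded variation that vanishes outside $(-1,1)$ and has integral one. For bandwidths $h=h_{m,n}\to0$, define
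\[
\hat g_{m,n}(t)=\frac1h\int K\Bigl(\frac{t-s}h\Bigr)\,d\hat G(s),\qquad
\Gamma_{m,n}(t)=\frac1h\int U^0_{m,n}(t-hx)\,dK(x).
\]
The method of Silverman \cite{S}, also used in \cite{ACF}, transfers Theorem \ref{T1} to $\hat g_{m,n}$.

\begin{theorem}\label{T2}
Suppose that \textup{(A1)} and \textup{(M)} hold, and let $I$ be a compact interval.

\textup{(a)} If $g$ is continuous on a neighborhood of $I$ and $k^{3/4}h/(\log k)^{5/4}\to\infty$, then $\sup_I|\hat g_{m,n}-g|\to0$ almost surely.

\textup{(b)} If $g$ has a Lipschitz derivative on a neighborhood of $I$ and $\int xK(x)\,dx=0$, then
\[
\sup_I\bigl|\sqrt k(\hat g_{m,n}-g)-\Gamma_{m,n}\bigr|
=\cO\biggl(\frac{(\log k)^{5/4}}{k^{1/4}h}+\sqrt k\,h^2\biggr)\qquad\text{a.s.}
\]
\end{theorem}

With $I=[0,\tau-\eta]$, this contains Theorems 3 and 4 of \cite{ACF}, up to the sign in their definition of $\Gamma_{m,n}$. Their bandwidth condition (B2) implies the one in (a). Under their smoothness assumptions, (A3) forces $g(0)=0$ in (a) and also $g'(0)=0$ in (b), so the extension of $g$ by zero is as smooth as required.

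\section{Closing remarks}\label{closing}

(1) Under (A1), the exponent $1/4$ cannot be improved for the processes $U^0_{m,n}$. To see this, take $n\sim\sqrt k$. Then (A1) holds with $p=1$, and $U^0_{m,n}=B_{X,m}\circ G$. Equations (\ref{linear}) and (\ref{kmt}), with the bounds in the proof of Theorem \ref{T1}, give
\[
U_{m,n}-U^0_{m,n}=\sqrt{\hat q}\,\hat\cS W_{Y,n}+\cO(k^{-1/2}\log k)\qquad\text{a.s.}
\]
By (\ref{kmt}) and Lemmas \ref{L2} and \ref{L4}, we have $\|\hat\cS W_{Y,n}-\cS(B_{Y,n}\circ F)\|\to0$. Hence $k^{1/4}(U_{m,n}-U^0_{m,n})(t)$ converges in law to a centered normal variable with variance $\mathrm{var}\,\kappa_t(Y)$. If $0<G(t)<1$, this variance is positive, because $\kappa_t(Y)$ has mean $G(t)$ and vanishes on $\{Y>t\}$. The example does not exclude a faster rate when $p<1$ or for another coupling.

(2) The results of \cite{ACF} on the global modulus of continuity, the integrated squared error and length-biased sampling are not reproved here. Wherever their proofs invoke the strong approximation of $U_{m,n}$ under multiplicative censoring, Theorem \ref{T1} may be used instead.

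\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{L1}]
Put $v=\cT u$, $w=\cS_Hv$, $r=au+(1-a)w$ and $M=\|r\|$. We show that $w\le M$. Applying this to $-u$ as well gives $\|w\|\le M$, and then $a\|u\|\le\|r\|+\|w\|\le2M$.

We first claim that $v(s)>M$ implies $w(s)\le M$. Suppose that both $v(s)$ and $w(s)$ exceed $M$, and let $s^*=\inf\{t>s:v(t)\le M\}\le\infty$. On $[s,s^*)$ we have $v>M$, hence also $w>M$ by (\ref{average}). By (\ref{ode}), almost everywhere on this interval,
\[
yv'=v+\frac{(1-a)w-r}{a}>M+\frac{(1-a)M-M}{a}=0 .
\]
Thus $v(s^*)\ge v(s)>M$. This is impossible, since $v$ is continuous and $v(\infty)=0$. The claim follows.

Now fix $t>0$ and $M'>M$. Let $s$ be the largest point of the compact set $\{0\}\cup\{y\in[0,t]:v(y)\ge M'\}$. Then $w(s)\le M$, either by the claim or because $w(0)=0$. Also $v<M'$ on $(s,t]$. Hence $w(t)\le M'$ by (\ref{average}), and we let $M'\downarrow M$.
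\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Fix $t$ and put $\delta=\|H-G\|$. Let $R$ and $R'$ be the quantile functions of $\mu_t$ and $\mu^H_t$, evaluated at one uniform variable. For each $y$, one of the events $\{R\ge y\}$ and $\{R'\ge y\}$ contains the other. Therefore
\[
\E|F(R')-F(R)|=\int\E\bigl|\bI_{\{R'\ge y\}}-\bI_{\{R\ge y\}}\bigr|\,dF(y)=\int|\kappa^H_t-\kappa_t|\,dF ,
\]
and Jensen's inequality gives
\begin{equation}\label{jensen}
|(\cS_H-\cS)(\zeta\circ F)(t)|=\bigl|\E[\zeta(F(R'))-\zeta(F(R))]\bigr|
\le M\biggl(\int|\kappa^H_t-\kappa_t|\,dF+\frac1k\biggr)^{1/2}.
\end{equation}

Since $f_H(y)=\int_y^\infty[H(x)-H(y-)]x^{-2}\,dx$, we have $|f_H(y)-f(y)|\le2\delta/y$. For $0<y\le t$, put $\rho=f_H(t+)/f_H(y)\in[0,1]$. Then
\[
f(y)[\kappa^H_t(y)-\kappa_t(y)]=f(t+)-\rho f(y)=[f(t+)-f_H(t+)]+\rho[f_H(y)-f(y)],
\]
which is at most $4\delta/y$ in absolute value. For $y>t$, the left side is zero. Use this bound on $[k^{-1/c},k^{1/c}]$, and use $|\kappa^H_t-\kappa_t|\le1$ elsewhere. By Markov's inequality,
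\[
\int|\kappa^H_t-\kappa_t|\,dF\le\frac{8\delta\log k}{c}+\frac{\E(Y^c+Y^{-c})}{k}.
\]
The expectation is finite by (M), because $Y\le Z$ and $\E Y^{-c}=\E Z^{-c}/(1-c)$. Substitution into (\ref{jensen}) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Uniqueness follows from Lemma \ref{L1}. We construct the solution in $L^2$, omitting the subscripts $m$ and $n$. The conditional expectations
\[
\cK\phi(y)=\E[\phi(Z)\mid Y=y],\qquad \cK^*\psi(z)=\E[\psi(Y)\mid Z=z]
\]
are mutually adjoint contractions between $L^2(G)$ and $L^2(F)$, and $\cK e_t=\kappa_t$. The self-adjoint operator $\cJ=p\,\mathcal I+q\,\cK^*\cK$ satisfies $\cJ\ge p\,\mathcal I$. It therefore has an inverse of norm at most $1/p$.

Let $\bB_X$ and $\bB_Y$ be the Wiener integrals against $B_X\circ G$ and $B_Y\circ F$. These are the linear contractions from $L^2(G)$ and $L^2(F)$ into $L^2(\pr)$ with $\bB_Xe_t=B_X(G(t))$ and $\bB_Ye_t=B_Y(F(t))$. Both vanish on constants. Define the centered Gaussian family
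\[
\bU\phi=\sqrt p\,\bB_X\cJ^{-1}\phi+\sqrt q\,\bB_Y\cK\cJ^{-1}\phi,\qquad\phi\in L^2(G).
\]
With $\chi=\cJ^{-1}\phi$, the independence of the bridges gives
\begin{equation}\label{variance}
\E(\bU\phi)^2\le p\|\chi\|_2^2+q\|\cK\chi\|_2^2=\langle\chi,\cJ\chi\rangle=\langle\cJ^{-1}\phi,\phi\rangle\le\|\phi\|_2^2/p .
\end{equation}

Put $\zeta_1(a)=\bU\,\bI_{\{G(\cdot)\le a\}}$. As $G(Z)$ is uniform, (\ref{variance}) gives $\E[\zeta_1(a)-\zeta_1(b)]^2\le|a-b|/p$. By Kolmogorov's criterion we may take $\zeta_1$ to be continuous. It vanishes at $0$, and also at $1$ because $\cJ1=1$ and $\cK1=1$. Then $U^0=\zeta_1\circ G$ is a continuous version of $t\mapsto\bU e_t$ and belongs to $D_0$.

To check (\ref{gauss}), recall that bounded linear maps commute with Bochner integrals. In $L^2(G)$ and $L^2(F)$, respectively, we have
\[
\int_0^1e_{y/x}\,dx=\cK^*e_y\qquad\text{and}\qquad\int e_y\,\mu_t(dy)=\kappa_t=\cK e_t .
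\]
So, for each fixed $y$ and $t$, almost surely,
\[
\cT U^0(y)=\bU\cK^*e_y,\qquad \cS\cT U^0(t)=\bU\cK^*\cK e_t,\qquad \cS(B_Y\circ F)(t)=\bB_Y\cK e_t .
\]
Consequently
\[
\cF U^0(t)=\bU\cJ e_t=\sqrt p\,\bB_Xe_t+\sqrt q\,\bB_Y\cK e_t=W^0(t)\qquad\text{a.s.}
\]
Both sides are continuous in $t$, so almost surely they agree for all $t$.

Finally, $V(y)=(\sqrt q\,\bB_Y-q\,\bU\cK^*)e_y$. By (\ref{variance}), the operator in parentheses has norm at most $2/\sqrt p$. Thus $\E[V(y)-V(y')]^2\le4|F(y)-F(y')|/p$. The process $V$ is continuous on $[0,\infty]$, and it vanishes at $0$ and on $[\tau,\infty]$. Since $F$ is a homeomorphism of $[0,\tau]$ onto $[0,1]$, we may take $\zeta_2=V\circ F^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Put $\lambda_j=\sigma2^{-j/2}\sqrt{6(j+\log k)}$. The increment of $\zeta$ over a given dyadic interval of length $2^{-j}$ exceeds $\lambda_j$ in absolute value with probability at most $2e^{-3j}k^{-3}$. Summing over the $2^j$ intervals and over $j\ge0$, we see that none does so, except on an event of probability at most $3k^{-3}$.

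Given $a$ and $b$, choose $i\ge0$ with $2^{-i-1}<\max(|a-b|,k^{-1})\le2^{-i}$. Then $i\le\log_2k$. Round $a$ and $b$ down to multiples of $2^{-j}$ for $j=i,i+1,\ldots$. Off the exceptional event, continuity gives
\[
|\zeta(a)-\zeta(b)|\le2\sum_{j\ge i}\lambda_j\le C'\sigma2^{-i/2}\sqrt{\log k}
\]
with an absolute constant $C'$. This implies (\ref{modulus}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For each pair $(m,n)$, apply Lemma \ref{L4} with $\sigma=2/\sqrt p$ to $B_{X,m}$, $B_{Y,n}$, $\zeta_1$ and $\zeta_2$. Fewer than $k$ pairs have sum $k$, and $\sum k^{-2}<\infty$. By the Borel--Cantelli lemma, almost surely all four processes satisfy (\ref{modulus}) for all large $k$. In particular, their suprema are $\cO(\sqrt{\log k})$. Fix an outcome for which this and (\ref{kmt}) hold. The rest of the proof is deterministic, and its constants do not depend on the choice of $\hat G$.

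Put
\[
E_X=\sqrt{\hat p}\,W_{X,m}-\sqrt p\,B_{X,m}\circ G,\qquad
E_Y=\sqrt{\hat q}\,W_{Y,n}-\sqrt q\,B_{Y,n}\circ F .
\]
Both $|\sqrt{\hat p}-\sqrt p|$ and $|\sqrt{\hat q}-\sqrt q|$ are at most $|\hat p-p|^{1/2}$. So (\ref{kmt}) and (A1) give
\begin{equation}\label{errors}
\|E_X\|+\|E_Y\|=\cO\bigl(k^{-1/2}\log k+|\hat p-p|^{1/2}\sqrt{\log k}\bigr)=\cO(k^{-1/4}\log k).
\end{equation}
The right side of (\ref{linear}) is therefore $\cO(\sqrt{\log k})$. By Lemma \ref{L1},
\begin{equation}\label{crude}
\|\hat G-G\|=\cO\bigl(k^{-1/2}\sqrt{\log k}\bigr).
\end{equation}

We now substitute $U^0_{m,n}$ into (\ref{linear}). Equation (\ref{gauss}) says that $\sqrt p\,B_{X,m}\circ G-pU^0_{m,n}=-\cS V_{m,n}$. Using this and $\cF_{m,n}=p\,\mathcal I+q\,\hat\cS\cT+(\hat p-p)(\mathcal I-\hat\cS\cT)$, we obtain
\begin{equation}\label{residual}
\cF_{m,n}(U_{m,n}-U^0_{m,n})
=E_X+\hat\cS E_Y+(p-\hat p)(\mathcal I-\hat\cS\cT)U^0_{m,n}+(\hat\cS-\cS)V_{m,n}.
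\end{equation}
The first two terms are bounded by (\ref{errors}). The third has norm at most $2|\hat p-p|\,\|U^0_{m,n}\|=\cO(k^{-1/2}\log k)$. For the last, apply Lemma \ref{L2} with $H=\hat G$, $\zeta=\zeta_2$ and $M=\cO(\sqrt{\log k})$. By (\ref{crude}),
\[
\|(\hat\cS-\cS)V_{m,n}\|=\cO\Bigl(\sqrt{\log k}\,\bigl[k^{-1/2}(\log k)^{3/2}\bigr]^{1/2}\Bigr)
=\cO\bigl(k^{-1/4}(\log k)^{5/4}\bigr).
\]
Since $\hat p\to p>0$, Lemma \ref{L1} applied to $u=U_{m,n}-U^0_{m,n}$, with $H=\hat G$ and $a=\hat p$, proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $g_h(t)=\int K(x)g(t-hx)\,dx$. By Fubini's theorem,
\[
\sqrt k(\hat g_{m,n}-g_h)(t)=\frac1h\int U_{m,n}(t-hx)\,dK(x).
\]
Theorem \ref{T1} and the bounded variation of $K$ then give
\[
\|\sqrt k(\hat g_{m,n}-g_h)-\Gamma_{m,n}\|=\cO\bigl(h^{-1}k^{-1/4}(\log k)^{5/4}\bigr)\qquad\text{a.s.}
\]
Part (b) follows, since Taylor's formula gives $\sup_I|g_h-g|=\cO(h^2)$.

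In part (a), $\sup_I|g_h-g|\to0$ by uniform continuity. As $\int dK=0$, we may subtract $U^0_{m,n}(t)$ from the integrand defining $\Gamma_{m,n}(t)$. Since $g$ is bounded near $I$, the bound (\ref{modulus}) for $\zeta_1$ yields
\[
k^{-1/2}\sup_I|\Gamma_{m,n}|=\cO\biggl(\frac{\sqrt{(h+k^{-1})\log k}}{\sqrt k\,h}\biggr)\qquad\text{a.s.}
\]
This quantity and $h^{-1}k^{-3/4}(\log k)^{5/4}$ both tend to zero under the bandwidth condition.
\end{proof}

\end{document}
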